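# Islets of stability at most energies just above the escape threshold of the Hénon-Heiles system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small KAM islands ("islets") of the open Hénon-Heiles system have so far been found one at a time, by computer, in narrow ranges of the energy. We prove that there are infinitely many and that, just above the escape energy $1/6$, they exist at most energies. They appear in a geometric sequence of windows of ratio $e^{\pi/\sqrt3}$, bounded by period-doubling bifurcations whose asymptotic positions we determine. As $E\downarrow1/6$, the windows cover more than five sixths of the energies on a logarithmic scale and more than two thirds on a linear scale. In part of each window the stable orbit has no symmetry. Similar windows occur for a general class of cubic potentials. In the Barbanis system there are islets at every energy near the threshold, and their number diverges at least logarithmically.

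## I. INTRODUCTION

A Hamiltonian system with two degrees of freedom can trap trajectories forever even when its potential is open, since each Kolmogorov-Arnold-Moser (KAM) torus around a stable periodic orbit encloses an invariant region. Nieto, Seoane and Sanjuán [1] studied these regions numerically in the Hénon-Heiles system [2]. They followed the period-doubling cascade of the main island and located 24 islets, each within an energy range of width at most $0.0025$. They sorted the islets into three types, all attached to symmetric periodic orbits on branches created in saddle-node bifurcations. Barrio and Wilczak [3] had earlier given computer-assisted proofs for finitely many stable families.

Infinite sequences of stability intervals are known *below* the escape energy, where the straight-line libration changes stability infinitely often [4]. Brack [5] obtained the scaling constant $e^{2\pi/\sqrt3}$ of these changes. He also found that all the orbits born in them are unstable by the time the escape energy is reached.

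At that energy the libration becomes a homoclinic loop to a saddle-center. The return map near such a loop was developed by Lerman [6], Mielke, Holmes and O'Reilly [7], Koltsova and Lerman [8], and Grotta Ragazzo [9], and it is our starting point. Elliptic orbits can be obtained near related connections from homoclinic tangencies [10], but that method does not show that they occupy a large share of the energies. The idea of measuring such a share through low-period orbits of a limit map was used by Simó and Vieiro [11] for the separatrix map.

Here we solve the limit map exactly for orbits that go twice around the loop. These orbits turn out to be stable in wide windows *above* the escape energy. This replaces the finite list of [1] by an infinite sequence and shows that islets are present at most energies near the threshold. The proofs are analytic, apart from a few evaluations of elementary functions.

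Section II introduces the model and the limit map, and Sec. III finds its two-round orbits. The main theorem is proved in Sec. IV. Other potentials are treated in Sec. V, and Sec. VI contains the conclusions.

## II. MODEL DESCRIPTION

Consider an isotropic oscillator with a homogeneous cubic perturbation, and a nondegenerate saddle of its potential. After a rotation and a rescaling, the saddle lies at $(0,1)$ and has energy $1/6$, and

$$
\mathcal H=\tfrac12(\dot x^2+\dot y^2)+\tfrac12(x^2+y^2)-\tfrac13y^3+\tfrac12(\gamma^2-1)x^2y+cx^3. \tag{1}
$$

The Hessian of the potential at the saddle has eigenvalues $-1$ and $\gamma^2$, with $\gamma>0$. The Hénon-Heiles system is the case $\gamma=\sqrt3$, $c=0$.

The homoclinic loop $\Lambda$ is $x=0$, $y=1-\frac32\operatorname{sech}^2(t/2)$. Its transverse variations obey

$$
\ddot\xi+\left[\gamma^2-\tfrac32(\gamma^2-1)\operatorname{sech}^2(t/2)\right]\xi=0. \tag{2}
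$$

For a real solution, $(\gamma\xi+i\dot\xi)/\sqrt2=z_\pm e^{-i\gamma t}+o(1)$ as $t\to\pm\infty$. The classical solution of this scattering problem [12] gives $z_+=\alpha z_-+\beta\bar z_-$, where, with $\nu=\frac12\sqrt{24\gamma^2-25}$,

$$
\alpha=\frac{\Gamma(-2i\gamma)\,\Gamma(1-2i\gamma)}{\Gamma(\frac12-2i\gamma-i\nu)\,\Gamma(\frac12-2i\gamma+i\nu)},\qquad
b:=|\beta|=\frac{|\cosh\pi\nu|}{\sinh2\pi\gamma},\qquad a:=|\alpha|=\sqrt{1+b^2}. \tag{3}
$$

We assume $b>0$, which excludes only $\gamma^2=1$ and $\gamma^2=2/3$.

The stability index $\kappa$ of a periodic orbit is the trace of its linearized Poincaré map. We say that an orbit near $\Lambda$ *carries an islet* if $|\kappa|<2$, $\kappa\ne0,-1$, and its first Birkhoff (twist) coefficient $\tau$ is nonzero. By Moser's twist theorem [13], such an orbit is surrounded by KAM tori. The area they enclose in the section has a positive lower bound that is uniform under small analytic area-preserving perturbations.

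For integers $k$, define

$$
\mu=e^{\pi/\gamma},\qquad \sigma_k=72\,e^{-(\arg\alpha+\pi/2)/\gamma}\mu^{-k},\qquad E_k(\eta)=\tfrac16+\sigma_k\eta. \tag{4}
$$

The following reduction is essentially that of [6–9]. We include a proof because we need its constants and its error term.

**Lemma 1.** *There is a section transverse to $\Lambda$, with a complex coordinate $z$ in which the area form is constant, such that the return map at energy $E_k(\eta)$, written in $Z=z/\sqrt{\sigma_k}$, is*

$$
P_{k,\eta}=(-1)^kF_\eta+O(\sqrt{\sigma_k}),\qquad
F_\eta(Z)=-i\,e^{i\gamma\ln(|AZ|^2-\eta)}AZ,\qquad AZ=aZ+b\bar Z. \tag{5}
$$

*The estimate holds uniformly, with all derivatives in $Z$ and $\eta$, on compact subsets of $\{|AZ|^2>\eta\}$. The return time is $\ln(1/\sigma_k)+O(1)$.*

*Proof.* Put $Y=1-y$, $u=(Y+\dot Y)/\sqrt2$, $v=(Y-\dot Y)/\sqrt2$ and $z=(\gamma x+i\dot x)/\sqrt2$. By the Moser-Rüssmann theorem [14], an analytic canonical transformation near the saddle, tangent to the identity, gives

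$$
\mathcal H-\tfrac16=h(I,J)=I-J+O(I^2+J^2),\qquad I=|z|^2,\quad J=uv.
$$

Thus $\dot u=-h_Ju$, $\dot v=h_Jv$ and $\dot z=-i\gamma h_Iz$. On the level $E=1/6+\varepsilon$ we have $J=I-\varepsilon+O(I^2+\varepsilon^2)$. For a small fixed $d>0$, $z$ is a coordinate on each of the sections $u=d$ and $v=d$.

An orbit entering at $v=d$ with $J>0$ reaches $u=d$ after a time $\ln(d^2/J)/(-h_J)$. During this passage $z$ turns through the angle

$$
\gamma\,[1+O(I+|\varepsilon|)]\ln(J/d^2). \tag{6}
$$

The passage from $u=d$ back to $v=d$ along $\Lambda$ is analytic in $(z,\varepsilon)$. On $\Lambda$ we have $u=6\sqrt2e^{t}$ for large negative $t$ and $v=6\sqrt2e^{-t}$ for large positive $t$. The sections are therefore crossed at times $\mp t_0$, with $e^{2t_0}=72/d^2$. Inside the chart, the variation of $z$ along $\Lambda$ is exactly $z_\pm e^{-i\gamma t}$. Hence this passage is

$$
z\mapsto\alpha e^{-2i\gamma t_0}z+\beta\bar z+O(|z|^2+|\varepsilon|).
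$$

A fixed rotation of $z$ on both sections turns its linear part into $e^{i(\arg\alpha-2\gamma t_0)}A$.

Now set $z=\sqrt{\sigma_k}Z$ and $\varepsilon=\sigma_k\eta$, and compose with (6). The constant part of the angle is $\arg\alpha+\gamma\ln(\sigma_k/72)=-\pi/2-k\pi$. The errors are $O(\sqrt{\sigma_k})$ and $O(\sigma_k|\ln\sigma_k|)$. These bounds hold on a complex neighborhood of the compact set in $(\operatorname{Re}Z,\operatorname{Im}Z,\eta)$, so Cauchy's estimates control the derivatives. ∎

## III. THE BIFURCATIONS OF THE TWO-ROUND ORBITS

We begin with a parametrization of the action of $A$. For real $p$, let

$$
\delta(p)=\arcsin\!\left(\tfrac ba\sin p\right),\qquad f=p+\delta,\qquad g=p-\delta,\qquad r=a\cos\delta+b\cos p.
$$

Then $1/r=a\cos\delta-b\cos p$, so that $r-1/r=2b\cos p$ and $r'/r=-\tan\delta$. Since $a\sin\delta=b\sin p$, we have $ae^{i\delta}+be^{-ip}=r$ and $ae^{i\delta}-be^{-ip}=1/r+2ib\sin p$. Consequently

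$$
Ae^{if/2}=re^{ig/2},\qquad A(ie^{if/2})=(-2b\sin p+i/r)\,e^{ig/2}. \tag{7}
$$

We call the iteration of a point of argument $f(p)/2$ a *step with parameter $p$*. In radial and angular unit vectors, its derivative is

$$
DF_\eta=\begin{pmatrix}1&0\\ 2\gamma I/(I-\eta)&1\end{pmatrix}
\begin{pmatrix}r&-2b\sin p\\0&1/r\end{pmatrix},\qquad I=|AZ|^2. \tag{8}
$$

Fix an odd integer $m$ with $\mu^m>(a+b)^2$. For $|p|<\pi/2$ and $q=\pm p$, write $r=r(p)=r(q)>1$ and define

$$
J_1=e^{[f(p)+f(q)]/(2\gamma)},\qquad J_2=\mu^me^{-[g(p)+g(q)]/(2\gamma)},\qquad
\eta=\frac{J_2-r^2J_1}{r^2-1}. \tag{9}
$$

The numbers $I_j=J_j+\eta$ satisfy $I_1=(J_2-J_1)/(r^2-1)>0$ and $I_2=r^2I_1$. We claim that

$$
Z_1=\sqrt{I_1}\,e^{if(p)/2},\qquad Z_2=i\sqrt{I_2}\,e^{-ig(q)/2} \tag{10}
$$

is an orbit of period two of $F_\eta$.

Indeed, (7) gives $AZ_1=\sqrt{I_2}\,e^{ig(p)/2}$, and multiplication by $-ie^{i\gamma\ln J_2}$ produces $Z_2$ because $m$ is odd. The next step has parameter $\pi-q$, since $f(\pi-q)=\pi-g(q)$. From $g(\pi-q)=\pi-f(q)$ and $r(\pi-q)=1/r$ we get $AZ_2=i\sqrt{I_1}\,e^{-if(q)/2}$. Multiplication by $-ie^{i\gamma\ln J_1}$ returns $Z_1$.

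We thus have two branches, $S$ with $q=p$ and $N$ with $q=-p$. Denote their values of $\eta$ by $\eta_S(p)$ and $\eta_N(p)$. They meet at $p=0$, where

$$
\eta=\eta_0:=\frac{\mu^m-(a+b)^2}{(a+b)^2-1}>0.
$$

Since $r'(0)=0$ and $f'(0),g'(0)>0$, we have $\eta_S'(0)<0$. The function $\eta_N=(\mu^m-r^2)/(r^2-1)$ is even, has $\eta_N''(0)>0$, and has positive derivative for $0<p<\pi/2$. The meeting point is therefore a pitchfork bifurcation.

To obtain the stability indices, put $w=2b\sin p$, $w'=2b\sin q$ and $\gamma_j=\gamma I_j/J_j$. Multiplying the two matrices (8) gives

$$
\kappa=2-2(w+w')(\gamma_1/r+\gamma_2r)+4\gamma_1\gamma_2ww'.
$$

Because $r^2-1=2br\cos p$,

$$
Q_1:=\frac{\gamma_1w}{r}=\frac{\gamma\tan p}{r^2}\left(\frac{J_2}{J_1}-1\right),\qquad
Q_2:=\gamma_2wr=\gamma r^2\tan p\left(1-\frac{J_1}{J_2}\right). \tag{11}
$$

The indices of the two branches are therefore

$$
\kappa_S=4(1-Q_1)(1-Q_2)-2,\qquad
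\kappa_N=2-16\gamma^2\sinh^2\!\left(\frac{m\pi}{2\gamma}\right)\tan^2p. \tag{12}
$$

Both branches are elliptic for small $p>0$, on opposite sides of $\eta_0$. The branch $N$ stays elliptic until $p=p_+$, where

$$
\cot p_+=2\gamma\sinh\frac{m\pi}{2\gamma}, \tag{13}
$$

and there $\kappa_N+2$ has a simple zero. We write $\eta_+=\eta_N(p_+)$.

Nonlinear stability rests on the next lemma, which is proved in Appendix A.

**Lemma 2.** *On both branches, $|\tau|\to\infty$ as $p\downarrow0$.*

Along an analytic elliptic branch, $\tau$ is analytic except for possible poles where $\kappa=-1$. Its zeros are therefore isolated on the two elliptic intervals adjacent to $\eta_0$.

## IV. ISLETS OF STABILITY IN THE HÉNON-HEILES SYSTEM

Let $\gamma=\sqrt3$. Then $\mu=6.1337\ldots$ and $(a+b)^2=4.9841\ldots$, so we can take $m=1$. It remains to find the elliptic interval of $S$.

On this branch $J_2/J_1=e^{2s/\gamma}$, with $s=\pi/2-p$. For $0<p<\pi/2$,

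$$
\sqrt{Q_1Q_2}=\frac{2\gamma\sinh(s/\gamma)}{\tan s}\le\frac{2\sinh s}{\tan s}<2.
$$

Hence $Q_1Q_2<2\sqrt{Q_1Q_2}\le Q_1+Q_2$, which means that

$$
\kappa_S<2\qquad(0<p<\pi/2). \tag{14}
$$

If $\eta_S'$ vanished, the nonzero vector $dZ_1/dp$ would be an eigenvector of $DF_\eta^2$ with eigenvalue $1$, contrary to (14). So $\eta_S'<0$ throughout. Moreover, $\eta_S$ has the sign of $s/\gamma-\ln r=(1/\gamma-b)s+O(s^3)$, which is negative near $p=\pi/2$.

For $0<p\le0.145$ we have $r^2>4.9$, $5<J_2/J_1<6.2$ and $\tan\delta<0.13$ (Appendix B). It follows that $Q_1/Q_2=J_2/(J_1r^4)<1$ and

$$
\frac{d\ln Q_2}{dp}=\frac1{\sin p\cos p}-2\tan\delta-\frac{2/\gamma}{J_2/J_1-1}>0.
$$

Since $Q_2(0.144)<1<Q_2(0.145)$, the equation $Q_2=1$ has a unique root $p_-$ in this range. By (12) and (14), $S$ is elliptic for $0<p<p_-$, and $\kappa_S+2$ has a simple zero at $p_-$. With $\eta_-=\eta_S(p_-)$, Appendix B gives

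$$
0.0802<\eta_-<0.0817,\qquad \eta_0=0.2885\ldots,\qquad 0.3709<\eta_+<0.3710. \tag{15}
$$

**Theorem 1.** *Let $K$ be a compact subset of $W=(\eta_-,\eta_0)\cup(\eta_0,\eta_+)$. For all sufficiently large $k$ and every $\eta\in K$, the Hénon-Heiles system has an elliptic periodic orbit of energy $E_k(\eta)>1/6$. The orbit goes twice around $\Lambda$, stays within $O(\sqrt{\sigma_k})$ of it, and has period $2\ln(1/\sigma_k)+O(1)$. In addition:*

*(a) It carries an islet for all but finitely many $\eta\in K$. If $K$ avoids a certain fixed discrete subset of $W$, there are no exceptions, and the islet has area at least $C_K(E-1/6)$ in the section, with $C_K>0$ independent of $k$.*

*(b) The families with $\eta<\eta_0$ and $\eta>\eta_0$ continue, respectively, to period-doubling bifurcations at*

$$
E_k^\mp=\tfrac16+\sigma_k\eta_\mp+O(\sigma_k^{3/2}).
$$

*In particular, $(E_k^\mp-\frac16)/(E_{k+1}^\mp-\frac16)\to e^{\pi/\sqrt3}$.*

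*(c) For $\eta>\eta_0$, no nontrivial element of the group generated by the triangular symmetries and time reversal preserves the orbit. In particular, it crosses no symmetry axis perpendicularly.*

*(d) The family with $\eta<\eta_0$ continues to energies below $1/6$ with $\kappa<2$, and hence without a saddle-node bifurcation.*

*Proof.* We may enlarge $K$ to a union of two compact intervals. Since $F_\eta$ is odd, Lemma 1 gives $P_{k,\eta}^2=F_\eta^2+O(\sqrt{\sigma_k})$ for both parities of $k$. By the implicit function theorem, any compact arc of $S$ or $N$ on which $\kappa\ne2$ persists for large $k$ as an analytic family parametrized by $\eta$. Its points and its index $\kappa_k(\eta)$ converge, with their derivatives, at the rate $O(\sqrt{\sigma_k})$. This proves existence and ellipticity. The distance and the period follow from Lemma 1 and its proof. Statement (d) follows from (14) and the fact that $\eta_S$ becomes negative.

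(a) On each component of $W$ the limit index is nonconstant, and by Lemma 2 the limit twist is not identically zero. For large $k$, the same holds for the analytic function $\kappa_k$ and the meromorphic twist $\tau_k$. Thus only finitely many $\eta\in K$ have $\kappa_k\in\{0,-1\}$ or $\tau_k=0$.

The corresponding exceptional set of the limit map is discrete. On a compact set avoiding it, Moser's theorem gives a uniform lower bound for the area in the variable $Z$. Areas in $z$ are obtained by multiplying by $\sigma_k$.

(b) The simple zeros of $\kappa+2$ persist and move by $O(\sqrt{\sigma_k})$. At each of them the fixed point index of the orbit under $P_{k,\eta}^4$ changes sign, while the orbit remains a nondegenerate fixed point of $P_{k,\eta}^2$. Orbits of twice the period therefore bifurcate from it.

(c) A symmetry of the orbit must preserve $\Lambda$, since the other symmetries carry it to a loop of another saddle. This leaves the mirror $x\mapsto-x$, time reversal, and their product. They act on solutions of (2) by $\xi(t)\mapsto-\xi(t)$ and $\xi(t)\mapsto\pm\xi(-t)$.

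All three preserve the section $\dot y=0$ near $y=-1/2$, which the orbit crosses exactly twice. At the crossings, $(x,\dot x)=\sqrt{\sigma_k}\,[\pm\zeta_j+o(1)]$, where $\zeta_j=(\xi(0),\dot\xi(0))$ for the solution of (2) corresponding to $Z_j$.

Consider the quadratic forms $R_\pm(\zeta)=|z_\pm|^2$ and their Jacobian determinant $B=\partial(R_-,R_+)/\partial\zeta$. We have $R_-=|Z|^2$ and $R_+=|AZ|^2$, so $B$ is a nonzero constant multiple of $\operatorname{Im}Z^2$. The pair $(R_-,R_+)$ equals $(I_1,I_2)$ at $\zeta_1$ and $(I_2,I_1)$ at $\zeta_2$, with $I_1\ne I_2$.

The mirror preserves $R_\pm$ and fixes only $\zeta=0$, so it can neither exchange the crossings nor fix them. The two reversing symmetries interchange $R_-$ and $R_+$, so they cannot fix a crossing. They also have determinant $-1$, so they preserve $B$. On the branch $N$, however,

$$
\operatorname{Im}Z_1^2=I_1\sin f(p)>0,\qquad \operatorname{Im}Z_2^2=-I_2\sin g(p)<0,
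$$

so they cannot exchange the crossings either. These strict inequalities are uniform on $K$ and persist for large $k$. Finally, an orbit that crosses a symmetry axis perpendicularly is invariant under the reflection in that axis composed with time reversal. ∎

**Corollary.** *Fix any neighborhood of the closure of $\Lambda$. Let $\mathcal I$ be the set of $\varepsilon>0$ for which it contains a two-round orbit of energy $1/6+\varepsilon$ carrying an islet. Then*

$$
\liminf_{\varepsilon\downarrow0}\frac1{\ln(1/\varepsilon)}\int_{\mathcal I\cap(\varepsilon,1)}\frac{d\varepsilon'}{\varepsilon'}\ \ge\ \frac{\ln(\eta_+/\eta_-)}{\ln\mu}>\frac56,
$$

$$
\liminf_{\varepsilon\downarrow0}\frac{|\mathcal I\cap(0,\varepsilon)|}{\varepsilon}\ \ge\ \frac{\eta_+/\eta_--1}{\mu-1}>\frac23.
$$

*Proof.* By (15), $4.539<\eta_+/\eta_-<\mu$, so the windows $(\sigma_k\eta_-,\sigma_k\eta_+)$ are disjoint. Letting $K$ exhaust $W$ in Theorem 1(a) shows that $\mathcal I$ fills a fraction of the $k$th window tending to one.

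In the variable $\ln\varepsilon$, the windows have length $\ln(\eta_+/\eta_-)$ and period $\ln\mu$. On the linear scale, the fraction of $(0,\varepsilon)$ that they cover is least at their left endpoints, where a geometric series gives $(\eta_+/\eta_--1)/(\mu-1)$. The numerical bounds follow from $\mu^{5/6}<4.534$ and $\mu<6.134$. ∎

These orbits approach the saddle as $k\to\infty$. They therefore lie outside any island that keeps away from it, such as the main island observed in [1].

They also require two amendments to the description in [1]. First, periodic orbits need not be symmetric, even when they are stable. By (c), a search based on perpendicular crossings misses infinitely many stable families. Second, islets of types II and III are described there as always preceded by a saddle-node bifurcation on their branch. By (d), our lower families become stable with no such event between the escape energy and the window. In the limit map there is none at any lower energy either, since (14) holds until $p=\pi/2$, where $Z_1$ and $Z_2$ merge into a one-round orbit.

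## V. ISLETS OF STABILITY IN OTHER SYSTEMS

The branch $N$ and Lemma 2 do not depend on the Hénon-Heiles values of $\gamma$ and $c$. The proof of Theorem 1(a,b) therefore applies to this branch without change and gives the following.

**Theorem 2.** *Consider any system (1) with $\gamma^2\ne1,2/3$, and choose $m$ as in Sec. III. For every compact $K\subset(\eta_0,\eta_+)$ and all large $k$, there is a two-round orbit carrying an islet at energy $E_k(\eta)$, for all but finitely many $\eta\in K$. The family doubles its period at $\eta=\eta_++O(\sqrt{\sigma_k})$. In particular, the energies with islets have positive lower density just above the saddle energy.*

A stronger statement holds for the other flow considered in [1], the Barbanis system, whose potential is $\frac12(x^2+y^2)-xy^2$. It has two saddles, $(\frac12,\pm\frac1{\sqrt2})$, of energy $1/8$. The Hessian eigenvalues there are $-1$ and $2$, so $\gamma=\sqrt2$.

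In this case one-round orbits suffice. Such orbits are known from the general theory [6,8] and were computed for this potential in [5]. What we add is the verification of their nonlinear stability, uniformly in the energy.

**Theorem 3.** *There is a constant $C$ such that, for every $E\ne1/8$ sufficiently close to $1/8$, the Barbanis system has at least*

$$
\frac{2\sqrt2}{\pi}\ln\frac1{|E-1/8|}-C
$$

*distinct one-round orbits carrying islets. At $E=1/8$ it has infinitely many.*

*Proof.* By (7), $F_0$ has the fixed points $\pm Z_*$, where

$$
Z_*=\sqrt{I_*}\,e^{if(\pi/2)/2},\qquad \gamma\ln I_*=\pi/2+\delta(\pi/2).
$$

By (8), their index is $\kappa=2-4\gamma b$. Equation (3) gives $0<b<0.26$, so $0<\kappa<2$. Appendix A shows that $\tau\ne0$ in this range.

These conditions are open. Hence there are $k_0$ and $\eta_*>0$ such that, for every even $k\ge k_0$ and $|\eta|\le\eta_*$, the map $P_{k,\eta}$ has two fixed points near $\pm Z_*$ carrying islets.

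At the normalized energy $1/6+\varepsilon$, where $\varepsilon=\frac43(E-\frac18)$, every even $k\ge k_0$ with $\sigma_k\eta_*\ge|\varepsilon|$ thus contributes two orbits at each of the two loops. Different values of $k$ give different orbits, since $|z|^2\approx\sigma_kI_*$. The number of admissible $k$ is $(\gamma/2\pi)\ln(1/|\varepsilon|)+O(1)$, and it is infinite when $\varepsilon=0$. ∎

For the Hénon-Heiles system the same index is $2-4\gamma b\approx-4.182$, close to the numerical value $-4.183$ reported in [5]. This instability is the reason two-round orbits were needed in Sec. IV.

## VI. CONCLUSIONS AND DISCUSSION

We have proved that the open Hénon-Heiles system has an infinite geometric sequence of islet windows, which cover most energies near the escape threshold. In the limit map, each window opens at a period-doubling bifurcation, passes through a symmetry-breaking pitchfork, and closes at another period doubling. The islets are small in phase space but persistent in energy: across one window, $E-1/6$ changes by a factor larger than $4.5$.

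Our statements are asymptotic, and we have not estimated the first $k$ for which they hold. The ratio $e^{\pi/\sqrt3}$ relates successive windows and is the square root of Brack's constant. It is distinct from the Feigenbaum ratio measured within a single cascade in [1], which we do not derive. Whether islets near the loop also fill the gaps between the windows, as they do in the Barbanis system, is left open.

## Appendix A: Twist coefficients

*Proof of Lemma 2.* Put $\lambda=\eta-\eta_0$. Since $\eta_S'(0)\ne0$, we can place the origin on the branch $S$ for each small $\lambda$. By (8), the derivative of $F_{\eta_0}^2$ at the origin is unipotent, with off-diagonal entry $2\gamma_1+2\gamma_2r^2\ne0$.

We use the normal form for such a point [15]. For any $n$, there are area-preserving coordinates $(u,v)$, depending on $\lambda$ and fixing the origin, in which $F_\eta^2$ agrees up to terms of order $n$ in $(u,v,\lambda)$ with the time-one map of

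$$
\pm\left[\tfrac12v^2+U\right],\qquad U=a_2(\lambda)u^2+a_3(\lambda)u^3+a_4(\lambda)u^4+\cdots,\qquad a_2(0)=0.
$$

(A unipotent area-preserving jet has a Hamiltonian logarithm, and the homological operator $v\partial_u$ removes all the other monomials divisible by $v$.)

By (11) and (12), $2-\kappa_S$ is of exact order $p$, and hence of exact order $\lambda$. Thus $a_2'(0)\ne0$.

On $N$, $\lambda$ is of exact order $p^2$, while $Z_1$ moves with nonzero speed in $p$. The fixed point equations give $v=O(p^n)$ and $U'=O(p^n)$. So $u$ is of exact order $p$, and

$$
2a_2+3a_3u+4a_4u^2=O(p^3).
$$

This forces $a_3(0)=0$, $a_4(0)\ne0$, and $a_2=-2a_4u^2+O(p^3)$ along $N$.

At a minimum of $U$, the derivative of the frequency with respect to the action is

$$
\frac{U''''}{8U''}-\frac{5(U''')^2}{24(U'')^2}.
$$

On $S$ this equals $3a_4/(2a_2)+O(1)$. On $N$ we have $U''=8a_4u^2+O(p^3)$ and $U'''=24a_4u+O(p^2)$, so it equals $-3[1+O(p)]/(2u^2)$. Both expressions diverge.

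The neglected terms change the 3-jet at the fixed point by $O(p^{n-3})$. The twist is an algebraic function of that jet, and its derivatives are bounded by a fixed power of $1/p$, because $2-\kappa$ is small and at least of order $p^2$. For large $n$ the resulting correction is bounded, which proves the lemma. ∎

*The twist at $Z_*$.* Let an orbit $Z_n$ of $F_0$ near $Z_*$ have step parameters $p_n$ near $\pi/2$. Put $s_n=\ln r(p_n)=\ln|Z_{n+1}/Z_n|$. By (5) and (7),

$$
f(p_n)-g(p_{n-1})=4\gamma\ln|Z_n|-\pi. \tag{A1}
$$

The identities $\sinh s=b\cos p$ and $\cosh s=a\cos\delta$ give

$$
p=\frac\pi2-\frac sb-\frac{a^2s^3}{6b^3}+O(s^5),\qquad \delta=\delta(\pi/2)-\frac{s^2}{2b}+O(s^4).
$$

Subtract consecutive equations (A1), and let $\Delta$ denote the centered second difference. Through third order,

$$
\Delta\!\left(s_n+\frac{a^2s_n^3}{6b^2}\right)+\frac{s_{n+1}^2-s_{n-1}^2}{2}+(2-\kappa)s_n=0.
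$$

Write $\kappa=2\cos\omega$ and substitute $s_n=\rho e^{in\Omega}+\rho^2De^{2in\Omega}+\text{c.c.}+O(\rho^3)$. No constant term arises at second order. The second harmonic gives $D=i\sin2\omega/[(2-\kappa)(1+\kappa)]$, and the first harmonic then gives

$$
2\cos\Omega-\kappa=\rho^2\left[\frac{a^2(2-\kappa)}{2b^2}+\frac{\kappa(2+\kappa)}{2(1+\kappa)}\right]+O(\rho^3).
$$

The bracket is positive for $0<\kappa<2$. The frequency therefore changes at first order in the action, that is, $\tau\ne0$. The same holds at $-Z_*$ because $F_0$ is odd.

## Appendix B: Coordinates of the windows

All values below are evaluations of elementary functions, rounded to the digits shown. For $\gamma=\sqrt3$, Eq. (3) gives

$$
b^2=e^{-\pi(\sqrt{48}-\sqrt{47})}\left(\frac{1+e^{-\pi\sqrt{47}}}{1-e^{-\pi\sqrt{48}}}\right)^2=0.796189.
$$

Hence $b=0.892294$, $b/a=0.665782$ and $(a+b)^2=4.984120$. Also $\mu=6.133707$ and $\mu^{5/6}=4.5335$, and so $\eta_0=0.28854$.

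On the branch $S$, Eqs. (9) and (11) give:

| $p$ | $\delta$ | $r^2$ | $J_1$ | $J_2$ | $Q_2$ | $\eta_S$ |
|---|---|---|---|---|---|---|
| 0.144 | 0.09569 | 4.91575 | 1.14842 | 5.96498 | 0.9969 | 0.08163 |
| 0.145 | 0.09635 | 4.91480 | 1.14952 | 5.96382 | 1.0035 | 0.08025 |

The functions $\delta$, $r$, $J_2/J_1$ and $\eta_S$ are monotone in $p$, so this table implies the bounds on $S$ used in Sec. IV.

On the branch $N$, Eq. (13) gives $\cot^2p_+=3(\mu-2+\mu^{-1})=12.89022$. Hence $b^2\cos^2p_+=0.738869$, $r^2=4.74472$ and $\eta_+=0.37092$.

For the Barbanis system, $b=\cosh(\pi\sqrt{23}/2)/\sinh(2\pi\sqrt2)=0.2586$.
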